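\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Zp}{\Z_{(p)}}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\W}{\mathrm W}

\begin{document}

\title[The integral GKM theorem for orbifolds]{The range of the integral GKM theorem\\ for Hamiltonian orbifolds}
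\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask when the injectivity and GKM theorems hold over $\Z$ for a compact Hamiltonian orbifold $[M/S]$. We prove them, together with their analogues for higher skeleta, under a condition on Euler classes that allows arbitrary isotropy groups. For quotients by tori we obtain explicit necessary and sufficient conditions in three cases: connected stabilizers along an arbitrary fixed set, isolated fixed points with cyclic component groups, and GKM orbifolds whose fixed points have isomorphic {\bf Schur multipliers}. We also show that no condition on individual fixed components can be necessary and sufficient for all orbifolds.
\end{abstract}

\section{Introduction}

The rational equivariant cohomology of a compact Hamiltonian orbifold can be read off from its fixed points and one-dimensional orbits. Integral cohomology also records the isotropy groups, and the same recipe may then fail. In this paper we determine when it works. We give a general sufficient condition, prove converses, and show by examples that the converses need their hypotheses.

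Let $G$ be a compact Lie group and $S$ a closed normal subgroup such that $R=G/S$ is an $n$-dimensional torus. Let $M$ be a $G$-manifold for which $[M/S]$ is a compact connected Hamiltonian $R$-orbifold, and put $H_R^*([M/S])=H_G^*(M)$. Let $[M_j/S]$ be the union of the $R$-orbits of dimension at most $j$, and let $F=M_0$. We say that $M$ is {\bf $q$-exact} if the Atiyah--Bredon sequence
\begin{equation}\label{AB}
0\to H^*_G(M)\xrightarrow{i^*} H^*_G(F)\to H^{*+1}_G(M_1,F)\to H^{*+2}_G(M_2,M_1)\to\cdots
\end{equation}
is exact at the first $q$ groups after the zero. Thus $1$-exactness is the injectivity theorem. The GKM theorem \cite{CS,GKM} is $2$-exactness: $i^*$ is injective and has the same image as $H_G^*(M_1)\to H_G^*(F)$.

When $G=T$ is a torus, Holm and Matsumura \cite[Theorems 4.10 and 5.5]{HM} prove $2$-exactness over $\Q$. Their integral GKM theorem assumes that the stabilizers along $F$ are connected and that the weights are primitive. Our first result needs neither abelian nor connected stabilizers.

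\begin{thmx}[Theorem \ref{main} and Corollary \ref{basis} below]\label{A}
Take coefficients in any commutative ring. Suppose that at each component of $F$, the Euler classes of any $j\le q$ weight bundles with linearly independent weights form a regular sequence. Then $M$ is $q$-exact. The hypothesis holds if all such sets of weights extend to bases of the character lattice of $G_x^0$, $x\in F$.
\end{thmx}

From now on in this introduction, $G=T$ is a torus and the coefficients are integers. Under the connectedness hypothesis of \cite{HM}, we find the exact range of the theorem.

\begin{thmx}[Theorem \ref{connected} below]\label{B}
Suppose that $T_x$ is connected for all $x\in F$. Then $M$ is $q$-exact if and only if the following holds for each component $F_\alpha$ of $F$ and each prime $p$.
\begin{itemize}
\item[$(\W_q)$] Any $j\le q$ linearly independent weights at $F_\alpha$ span a space of dimension at least $j-1$ modulo $p$. They span a space of dimension $j$ if $H^*(F_\alpha/T;\Z)$ has $p$-torsion.
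\end{itemize}
\end{thmx}

So primitivity of the weights is not necessary. It is not sufficient either: when $F/T$ has torsion, the integral clause of \cite[Theorem 5.5]{HM} needs a further hypothesis (Example \ref{enriques}).

Disconnected stabilizers along $F$ are the phenomenon peculiar to orbifolds. For a compact abelian group $K$, let $m(K)$ be the order of the Schur multiplier $\bigwedge^2\pi_0K$. Suppose that the fixed points of $[M/S]$ are isolated. We consider the following condition.
\begin{itemize}
\item[$(\Sch_q)$] For $x\in F$, the common kernel $K\subset T_x$ of any $j\le q$ isotropy characters with linearly independent weights has $m(K)=m(T_x)$.
\end{itemize}
We call $[M/S]$ a {\bf GKM orbifold} if moreover the weights at each fixed point are pairwise linearly independent.

\begin{thmx}[Theorems \ref{isolated} and \ref{gkm} below]\label{C}
Suppose that the fixed points are isolated.
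\begin{enumerate}
\item If $(\Sch_q)$ holds, then $M$ is $q$-exact.
\item If $\pi_0T_x$ is cyclic for all $x\in F$, then $M$ is $q$-exact if and only if $\pi_0T_y$ is cyclic for all $y\in M_q$.
\item For a GKM orbifold and $q\geq1$, $(\Sch_q)$ holds if and only if $M$ is $q$-exact and the Schur multipliers at the fixed points are all isomorphic.
\end{enumerate}
\end{thmx}

One would like a criterion of this kind with no standing hypothesis. Our last result gives a necessary condition in that generality, and shows that the hoped-for criterion does not exist.

\begin{thmx}[Theorem \ref{bound} and Proposition \ref{nogo} below]\label{D}
If $M$ is $q$-exact and $r\ge1$ elements generate each $\pi_0T_x$, $x\in F$, then $r$ elements generate each $\pi_0T_y$, $y\in M_q$. No condition imposed separately on a neighborhood of each fixed component is equivalent to $q$-exactness for all $M$.
\end{thmx}

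We do not know whether the GKM hypothesis can be dropped from the ``if'' part of Theorem \ref{C}(3).

Our results relate to the literature as follows. The Morse-theoretic induction is due to Tolman and Weitsman \cite{TW1}, who also found the injectivity condition $(\W_1)$ as a sufficient condition for manifolds \cite{TW2}. For $q\le2$, Theorem \ref{A} is close to the criterion of Harada, Henriques and Holm \cite{HHH}. Rational exactness of \eqref{AB} is covered by \cite{GT}, and rational partial exactness for torus actions is characterized by syzygies in \cite{AFP}.

Over $\Z$, the closest results are the sufficient conditions of Franz and Puppe. They assume either equivariant formality and connected stabilizers everywhere \cite{FP1}, or a free or Cohen--Macaulay module and restrictions on the stabilizers \cite{FP2}. For Hamiltonian manifolds, integral formality is a theorem of Bai and Pomerleano \cite{BP}. Together these give sufficiency in Theorem \ref{B} for manifolds that are torsion-free or have only connected stabilizers, and in Theorem \ref{C}(2) when every $\pi_0T_y$ is cyclic. They give no converses in terms of weights, and they do not allow noncyclic component groups along $F$. Zoller \cite{Z} computes the cohomology of torsion-free Hamiltonian manifolds from the one-skeleton by a different recipe, which applies even when \eqref{AB} is not exact. The integral results of \cite{DKS} concern the underlying space of an orbifold, whose cohomology is a different ring.

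The last two sections apply the results to Chen--Ruan cohomology and give examples.

\section{Weights and Euler classes}

In this section we fix notation and collect the local facts that we need from \cite{LT} and \cite[Sections 2--4]{HM}.

The manifold $M$ is closed, $M/G$ is connected, and $S$ acts locally freely. There is a closed invariant $2$-form whose kernel is the tangent space to the $S$-orbits, and an invariant moment map $\mu:M\to\fr^*$. For $y\in M$, the Lie algebra of $G_y$ injects into $\fr$. Let $L_y\subset\fr^*$ be the annihilator of its image. For $W\subset M$ and a subspace $L\subset\fr^*$, put
\[
W_j=\{y\in W:\dim L_y\le j\},\qquad W_L=\{y\in W: L_y\subset L\}.
\]

Let $F_\alpha$ be the preimages of the components of $F/G$. For $x\in F_\alpha$, the group $G_x^0$ is a torus with Lie algebra $\fr$, and its character lattice $\Lambda_\alpha\subset\fr^*$ is independent of $x$. The normal bundle of $F_\alpha$ has an invariant complex structure. Split it as $\bigoplus_{s\in\Omega_\alpha}N_s$, where $G_x^0$ acts on the invariant subbundle $N_s$ with a single weight $\lambda_s\ne0$. Any such splitting will do. For a coefficient ring $k$, put
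\[
P_\alpha=H_G^*(F_\alpha;k),\qquad e_s=e_G(N_s)\in P_\alpha .
\]

For generic $\xi\in\fr$, the function $\mu^\xi$ is Morse--Bott with critical set $F$. We choose signs so that the negative bundle at $F_\alpha$ is the sum over $\Omega_\alpha^-=\{s:\lambda_s(\xi)<0\}$. All indices and coindices are even, so there is just one locally maximal and one locally minimal component. Any linearly independent set of weights is negative for a suitable generic $\xi$. We write $W^a=W\cap\{\mu^\xi\le a\}$.

\begin{lemma}\label{sub}
Let $G=T$ be a torus, $K\subset T$ a closed subgroup, and $Y$ a component of $M^K$. Then $[Y/S]$ is a Hamiltonian $R$-orbifold with complex normal bundle and $Y\cap F\neq\emptyset$. The span of the weights of $Y$ at $x\in Y\cap F$ is independent of $x$ and contains $L_y$ for all $y\in Y$. Every component of $M_L$, for $L$ a rational subspace, is such a $Y$.
\end{lemma}

\begin{proof}
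The fixed subspace of a symplectic representation of $K$ is symplectic, and $\mu^\xi$ has a critical point on $Y$. This gives the first assertion. If $L$ is the span at $x$, the subtorus of $T_x$ with Lie algebra $L^\perp$ fixes a neighborhood of $x$ in $Y$, hence all of $Y$. So $L$ is the largest of the $L_y$, $y\in Y$. Finally, all stabilizers near $y\in M_L$ lie in $T_y$. There $M_L$ agrees with the fixed set of the subtorus of $T_y$ with Lie algebra $L^\perp$.
\end{proof}

Let $G=T$ and $x\in F$. A set $I$ of characters of $T_x$ occurring in the normal space is {\bf independent} if their weights are. The common kernel $K_I$ is then the stabilizer of a point of $M_{|I|}$. Lemma \ref{sub}, applied with $K=T_y$, gives
\begin{equation}\label{KI}
\dim L_y\ge j\ \Longrightarrow\ T_y\subset K_I\ \text{ for some $x\in F$ and independent $I$ with $|I|=j$.}
\end{equation}

The next lemma uses the coaction argument of Duflot and Broto--Henn \cite{Du,BH}. We write $C_f\subset S^1$ for the subgroup of order $f$.

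\begin{lemma}\label{duflot}
Let $V\to X$ be a complex vector bundle, equivariant for a compact Lie group $C$. Let $Z\subset C$ be central, with either $Z=S^1$, or $Z=C_f$ and $k=\Z/f$. Suppose that $Z$ fixes $X$ and acts on $V$ by $z\mapsto z^a$, with $a$ invertible in $k$. Then $e_C(V)$ is not a zero divisor in $H=H_C^*(X;k)$.
\end{lemma}

\begin{proof}
Multiplication $Z\times C\to C$ induces a split injection of rings $H\to H\otimes H^*(BZ;k)$. The target is free over $H[t]$, where $t$ is the generator of degree two. The image of $e_C(V)$ is a polynomial in $t$ whose leading coefficient is a power of $a$.
\end{proof}

\section{Diagrams of modules}

In this section we isolate the algebra behind \eqref{AB}. Gradings play no role here.

Let $\cL$ be the finite set of all sums of subspaces $L_y$. It contains $0$ and the span of every set of weights. We call its largest element the {\bf top}.

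\begin{defn}
A {\bf diagram} $D$ consists of modules $D(L)$, $L\in\cL$, and compatible maps $D(L')\to D(L)$ for $L\subset L'$. Put
\[
(\Gamma_jD)(L)=\bigoplus_{L'\subset L,\ \dim L'=j}D(L'),
\]
with the projections as structure maps. The functor $\Gamma_j$ is exact, and there is a natural map $D\to\Gamma_jD$. Define $D^0=D$ and $D^{j+1}=\operatorname{coker}(D^j\to\Gamma_jD^j)$. We call $D$ {\bf $q$-exact} if $D^j\to\Gamma_jD^j$ is injective for all $j<q$.
\end{defn}

\begin{lemma}\label{snake}
If $0\to D_1\to D_2\to D_3\to0$ is exact and $D_3$ is $q$-exact, then $0\to D_1^j\to D_2^j\to D_3^j\to0$ is exact for $j\le q$.
\end{lemma}

\begin{proof}
Use the snake lemma and induction on $j$.
\end{proof}

Let $P$ be a module with commuting endomorphisms $e_s$, indexed by a finite set $\Omega$ and labelled by weights $\lambda_s$. For $I\subset\Omega$, let $\langle I\rangle$ be the span of the $\lambda_i$, $i\in I$, and let $P_I=P/\sum_{i\in I}e_iP$. We call $(P,\Omega)$ {\bf $q$-regular} if $e_s$ is injective on $P_I$ whenever $I$ is independent, $|I|<q$ and $\lambda_s\notin\langle I\rangle$.

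For independent $I$ and any $J\subset\Omega$, define a diagram $E(I,J)$ as follows. Its value at $L$ is $P_I$ if $\langle I\rangle\subset L$, and zero otherwise. For $\langle I\rangle\subset L\subset L'$, its structure map is the product of the $e_s$ with $s\in J$ and $\lambda_s\in L'\setminus L$. Indices in $J$ whose weights lie in $\langle I\rangle$ have no effect.

\begin{prop}\label{filter}
Suppose that $D$ has a finite filtration with quotients $E_\alpha(\emptyset,\Omega_\alpha)$, formed from $q$-regular pairs $(P_\alpha,\Omega_\alpha)$. Then $D$ is $q$-exact. For $j\le q$, the diagram $D^j$ has a finite filtration with quotients $E_\alpha(I,J)$, where $|I|=j$.

For given $\alpha$ and independent $I$ of size $j$, we can arrange that $E_\alpha(I,\Omega_\alpha)$ is one of these quotients. If $E_\alpha(\emptyset,\Omega_\alpha)$ is the first step of the filtration of $D$, we can arrange that it is a subdiagram of $D^j$.
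\end{prop}

\begin{proof}
Consider $E=E(I,J)$ with $|I|=j<q$. Discard the indices that have no effect, write $J=\{s_1,\dots,s_l\}$, and put $J_t=\{s_1,\dots,s_t\}$. Let $e_{t,L}$ be the product of the $e_s$ with $s\in J_t$ and $\lambda_s\in L$. For $\langle I\rangle\subset L$ we have $(\Gamma_jE)(L)=P_I$, and $E\to\Gamma_jE$ is multiplication by $e_{l,L}$. This is injective.

The subdiagrams $L\mapsto e_{t,L}P_I$ of $\Gamma_jE$ decrease from $\Gamma_jE$ to the image of $E$. Since each $e_s$ is injective on $P_I$, the successive quotients are $E(I\cup\{s_t\},J_{t-1})$. The last of them is a subdiagram of the cokernel.

The first two assertions now follow by induction on $j$ from the snake lemma. For the remaining ones, add the elements of the given set $I$ one at a time, and at each stage order $J$ so that the element to be added comes last.
\end{proof}

\begin{prop}\label{triangular}
Let $D$ be as in Proposition \ref{filter}, but with $(q-1)$-regular pairs. Suppose that the $P_\alpha$ are finitely generated over a Noetherian ring $A$, that all maps are $A$-linear, and that the associated primes of all the $(P_\alpha)_I$ with $I$ independent and $|I|=q-1$ have the same finite dimension. If $D^{q-1}\to\Gamma_{q-1}D^{q-1}$ is injective at the top, then all the pairs are $q$-regular.
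\end{prop}

\begin{proof}
At the top, this is a map of filtered modules. On each quotient it is an endomorphism of some $(P_\alpha)_I$. Localize at one of the associated primes. Corresponding steps of the two filtrations then have the same finite length, so the map is bijective on every step, and hence on every quotient.

An endomorphism that is injective at all associated primes is injective. On $E_\alpha(I,\Omega_\alpha)$ our endomorphism is the product of all $e_s$ with $\lambda_s\notin\langle I\rangle$. So each of these is injective.
\end{proof}

\section{The Morse--Bott filtration and exactness}

We now prove Theorem \ref{A}, with a converse for the relative form of \eqref{AB}.

Write $\cH(W)=H^*_{G,c}(W;k)$ for equivariant Alexander--Spanier cohomology with compact supports. Thus $\cH(X\setminus X')=H_G^*(X,X';k)$ for a compact invariant pair. A {\bf slab} is a set $W=M^b\setminus M^a$, where $a<b$ are regular values of a generic $\mu^\xi$. It is {\bf thin} if it contains just one critical level. The whole of $M$ is a slab. We call $W$ $q$-exact if
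\[
0\to\cH(W)\to\cH(W_0)\to\cH(W_1\setminus W_0)\to\cdots
\]
is exact at the first $q$ groups. Let $D_W$ be the diagram $L\mapsto\cH(W_L)$.

\begin{lemma}\label{translate}
A slab $W$ is $q$-exact if and only if the restrictions
\[
\rho_j:\cH(W\setminus W_{j-1})\to\cH(W_j\setminus W_{j-1})
\]
are injective for $0\le j<q$. If $D_W$ is $j$-exact, then $\rho_j$ is the map $D_W^j\to\Gamma_jD_W^j$ at the top.
\end{lemma}

\begin{proof}
The first assertion is as in \cite[Lemma 4.1]{FP1}. The maps of the sequence are $\rho_0,\rho_1\delta_0,\rho_2\delta_1,\dots$, where $\delta_j$ is the connecting map following $\rho_j$. If $\rho_0,\dots,\rho_{j-1}$ are injective, then $\delta_0,\dots,\delta_{j-1}$ are onto. Exactness at the next group is then equivalent to injectivity of $\rho_j$.

For the second assertion, note that $(W_L)_j\setminus W_{j-1}$ is the disjoint union of the closed subsets $W_{L'}\setminus W_{j-1}$ with $L'\subset L$ and $\dim L'=j$. By induction, the connecting maps therefore identify $D_W^j(L)$ with $\cH(W_L\setminus W_{j-1})$, naturally in $L$.
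\end{proof}

\begin{theorem}\label{main}
The pairs $(P_\alpha,\Omega_\alpha)$ are all $q$-regular if and only if every slab is $q$-exact. In that case $M$ is $q$-exact.
\end{theorem}

\begin{proof}
Let $W=M^b\setminus M^a$ be thin. Then $M^b$ retracts equivariantly onto the union of $M^a$ and the negative disk bundles. Equivariant maps preserve each $M_L$, so the Thom isomorphism gives
\begin{equation}\label{thin}
D_W\cong\bigoplus_{F_\alpha\subset W}E_\alpha(\emptyset,\Omega_\alpha^-).
\end{equation}

Assume $q$-regularity with $q\geq1$. Then all $e_s$ are injective on $P_\alpha$. For any slab $W$ whose highest thin part is $W'$, the composite $\cH(W'_L)\to\cH(W_L)\to\cH(W'_0)$ is therefore injective. So the long exact sequences of the sublevel filtration break up into short ones, and $D_W$ is filtered with quotients \eqref{thin}. Proposition \ref{filter} and Lemma \ref{translate} show that $W$ is $q$-exact.

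Conversely, let every slab be $q$-exact. By induction the pairs are $(q-1)$-regular. Given an independent set $I\sqcup\{s\}\subset\Omega_\alpha$ of size $q$, choose $\xi$ making it negative, and let $W$ be a thin slab containing $F_\alpha$. By Proposition \ref{filter}, $E_\alpha(I,\Omega^-_\alpha)$ is a subdiagram of $D_W^{q-1}$. By Lemma \ref{translate}, it injects at the top into its $\Gamma_{q-1}$. Hence $e_s$ is injective on $(P_\alpha)_I$.
\end{proof}

\begin{cor}\label{basis}
Suppose that every linearly independent set of at most $q$ weights at $F_\alpha$ extends to a basis of $\Lambda_\alpha$, for all $\alpha$. Then the pairs are $q$-regular, and $M$ is $q$-exact, over every $k$.
\end{cor}

\begin{proof}
Fix $x\in F_\alpha$ and let $C$ be the normalizer of $G_x^0$. It centralizes $G_x^0$, because $R$ is abelian. The identity components of the stabilizers in $F_\alpha$ are conjugate, so $F_\alpha=G\times_CF'$, where $F'\subset F_\alpha$ is the fixed set of $G_x^0$.

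Let $X_I\to F'$ be the fiber product of the sphere bundles of the $N_i$, $i\in I$. Suppose inductively that $(P_\alpha)_I=H_C^*(X_I)$, and let $I\sqcup\{s\}$ be independent of size at most $q$. Some circle in $G_x^0$ has weight $0$ on each $N_i$ and weight $1$ on $N_s$. By Lemma \ref{duflot}, $e_s$ is injective on $H_C^*(X_I)$. The Gysin sequence continues the induction.
\end{proof}

\section{An obstruction from the stabilizers}\label{sec:obs}

From now on $G=T$ is a torus, and coefficients are integers unless indicated. The manifold $M$ and the components of the sets $M^K$ are then orientable. In this section we construct classes that violate exactness by pushing forward from a single orbit.

We write compact abelian groups additively. Fix a prime $p$ and an integer $h\geq1$, and put $f=p^{h-1}$. Let
\[
U_h(K)=f\cdot K[p^h]=(fK)[p].
\]
This is an elementary abelian group of rank $\dim K+r_h(K)$, where $r_h(K)$ is the number of cyclic factors of $\pi_0K$ of order divisible by $p^h$. It increases with $K$.

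Given $U\subset T[p]$, we choose a splitting $T=T'\times T''$ into subtori with $T'[p]=U$. Suppose that $K\subset T$ has $U_h(K)=U$. Write $K=K_1\times K_2$, where $K_2$ collects the cyclic factors of prime power order dividing $f$. Then $K_1[p]=U$, so $K_1[p^h]$ projects isomorphically onto $T'[p^h]$. After changing $K_2$, we may thus assume that
\begin{equation}\label{split}
K_2\subset T'',\qquad fK_2=0,\qquad |K_1\cap T''|\text{ is finite and prime to }p.
\end{equation}
The image $\bar K$ of $K$ in $T'$ contains $T'[p^h]$.

We let $\Sigma$ denote a product of odd spheres, one for each circle factor in some coordinates on $T'$, with the standard free action of $T'$ and the trivial action of $T''$.

\begin{lemma}\label{push}
Let $O\subset M$ be open and invariant, $y\in O$, $U=U_h(T_y)$, and let $Y$ be the component of $O^U$ through $y$. Assume:
\begin{enumerate}
\item[(a)] $U_h(T_{y'})\subset U$ and $\dim T_{y'}<\dim T'$ for all $y'\in Y$;
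\item[(b)] for every $\Sigma$, the Thom class $\theta$ of an orbit lying over $y$ generates $H^N_{T,c}(Y\times\Sigma;\Zp)$ modulo torsion, where $N=\dim(Y\times\Sigma)-\dim T$.
\end{enumerate}
Then there is $z\in H^*(BT_y)$ which is killed by every character trivial on $U$, and whose pushforward along $Ty\subset O$ is nonzero. If $h=1$, then {\rm(b)} follows from {\rm(a)}.
\end{lemma}

\begin{proof}
By (a), the groups $T_{y'}\cap T''$ have no element of order $p^h$, so they are finite. Hence $[(Y\times\Sigma)/T]$ is a connected oriented orbifold of dimension $N$. If $h=1$, its isotropy groups have order prime to $p$, and (b) is Poincar\'e duality over $\Zp$.

Put $K=T_y$. In suitable coordinates, $\bar K=C_{m_1}\times\dots\times C_{m_r}\times(S^1)^{\dim K}$ with $p^h\mid m_i$. Let $\tilde v\in H^r(BK;\Z/p^h)$ be the pullback of the product of the $r$ generators of degree one, and let $v$ be its reduction modulo $p$. Using the integral Bocksteins, define
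\[
z=\beta_p(v)=\beta_{p^h}(f\tilde v).
\]
If a character $\chi$ of $K$ is trivial on $U$, then $f\chi$ is trivial on $K[p^h]$, and so is divisible by $p^h$. Hence $\chi z=\beta_{p^h}(f\chi\tilde v)=0$.

Suppose that the pushforward of $z$ vanishes. Restricting to $Y$ gives $\iota_*(ez)=0$, where $\iota:Ty\to Y$ and $e$ is the Euler class of the normal space of $Y$ at $y$. This class is a product of characters that are nontrivial on $U$. Each agrees on $U$ with a character of $T'$. So $ez=gz$ for a polynomial $g\in H^*(BT')$ that is nonzero modulo $p$. Since $\beta_p\iota_*(gv)=0$, the class $\iota_*(gv)$ is the reduction of some $c\in H^*_{T,c}(Y;\Z)$.

Choose a monomial $\prod t_i^{n_i}$ whose coefficient in $g$ is prime to $p$, and take $\Sigma=\prod S^{2n_i+1}$. Then $\Sigma/\bar K$ is a product of lens spaces and projective spaces, on which $gv$ is a nonzero class of top degree. So the pullback $c_\Sigma$ of $c$ to $Y\times\Sigma$ has the form
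\[
c_\Sigma=u\theta+pc',\qquad u\in\Zp^\times .
\]

Integration over the orbifold $[Y/T'']$ is an $H^*(BT';\Q)$-linear map from $H^*_{T,c}(Y;\Q)$ to $H^*(BT';\Q)$. By (a) and the localization theorem, its source is a torsion module. So the map is zero, and $c_\Sigma$ has integral zero over $[(Y\times\Sigma)/T]$. But $\int\theta\neq0$, and $\int c'\in\Zp\cdot\int\theta$ by (b). This is a contradiction.
\end{proof}

\begin{theorem}\label{bound}
If $M$ is $q$-exact, then for every prime $p$ and every $y\in M_q$,
\[
r_1(T_y)\le r:=\max\{1,\max_{x\in F}r_1(T_x)\}.
\]
\end{theorem}

\begin{proof}
Otherwise let $j$ be least such that some $y\in M_j$ has $r_1(T_y)>r$. Then $1\le j\le q$ and $y\notin M_{j-1}$. The group $U=T_y[p]$ has rank at least $n-j+1+r$.

Let $O=M\setminus M_{j-2}$. By \eqref{KI}, each stabilizer in $O$ lies in some $K_I$ with $|I|=j-1$. So it has dimension at most $n-j+1$, and its $p$-torsion has rank at most $n-j+1+r$. Thus $T_{y'}[p]=U$ for $y'\in O^U$, and Lemma \ref{push} applies with $h=1$. The resulting nonzero class in $\cH(O)$ vanishes on $M_{j-1}$, which misses the orbit $Ty$. So $\rho_{j-1}$ is not injective, contrary to Lemma \ref{translate}.
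\end{proof}

\section{Connected stabilizers along the fixed set}

In this section we assume that $T_x$ is connected for all $x\in F$, and we prove Theorem \ref{B}. The stabilizer is a fixed $n$-torus $T_\alpha$ along $F_\alpha$. A complementary subtorus acts freely there. So $B_\alpha=F_\alpha/T$ is a manifold and $P_\alpha=H^*(B_\alpha)\otimes\Sym\Lambda_\alpha$. Exactness and regularity may be tested over $\Zp$, one prime at a time.

\begin{lemma}\label{pieces}
Assume $(\W_q)$ and take $k=\Zp$. Then $P_\alpha$, $P_\alpha[p]$ and $P_\alpha/P_\alpha[p]$ are $q$-regular. If $I$ is independent and $|I|\le q$, all associated primes of the $H^*(BT;k)$-module $(P_\alpha[p])_I$ have dimension $n-|I|$.
\end{lemma}

\begin{proof}
Filter by the degree in $H^*(B_\alpha)$ and refine. Each of the three modules acquires a finite filtration with quotients $\Zp\otimes\Sym\Lambda_\alpha$ or $\F_p\otimes\Sym\Lambda_\alpha$. On these, $e_s$ acts as a power of $\lambda_s$. The second type occurs only if $B_\alpha$ has $p$-torsion, and it is the only type for $P_\alpha[p]$.

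On the second type, linear forms that are independent modulo $p$ form a regular sequence. The first type is a Cohen--Macaulay ring. In it, $j$ independent linear forms of rank $j'$ modulo $p$ generate an ideal of height $\min(j,j'+1)$, which is $j$ under $(\W_q)$. So the sequences in question are regular on all the quotients, and hence on the filtered modules. Moreover $(P_\alpha[p])_I$ is filtered by copies of the domain $\F_p\otimes\Sym\Lambda_\alpha/(\lambda_i:i\in I)$.
\end{proof}

For the converse we use the following construction. Fix $\alpha$ and $p$. Put $T'=T_\alpha$ and $U=T'[p]$, write $T=T'\times T''$, and let $Y$ be the component of $M^U$ containing $F_\alpha$. By \eqref{KI}, every stabilizer lies in an $n$-torus. So $T_y[p]=U$ for $y\in Y$, and $T''$ acts on $Y$ with finite stabilizers of order prime to $p$.

Let $X=Y/T''$. Its $T'$-fixed set $X_0$ is the union of the $B_\beta$ with $F_\beta\subset Y$. Over $\Zp$, $\F_p$ or $\Q$ we have $H_T^*(Y)=H^*_{T'}(X)$. The group $U$ acts trivially on $X$. So the Leray--Hirsch theorem for the $T'/U$-bundle of Borel constructions $X_U\to X_{T'}$ gives
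\begin{equation}\label{LH}
H^*(X;\F_p)\otimes H^*(BU;\F_p)=\bigoplus_{I\subset\{1,\dots,n\}}H_T^*(Y;\F_p)\,v_I .
\end{equation}
Here the $v_I$ are the squarefree monomials in a basis of $H^1(BU;\F_p)$. This identity is natural under restriction to closed invariant subsets.

\begin{lemma}\label{perfect}
The function $\mu^\xi$ is perfect on $X$ over $\Q$ and over $\F_p$. Moreover $H_T^*(M_L^b)[p]\to H_T^*(M_L^a)[p]$ is onto for all $L\in\cL$ and all regular values $a<b$.
\end{lemma}

\begin{proof}
The first assertion is Frankel's argument \cite{Fr}. Invariant Morse theory on $Y$ gives $\dim H^*(X)\le\dim H^*(X_0)$, with equality exactly when $\mu^\xi$ is perfect. The reverse inequality holds over $\Q$ by localization. It holds over $\F_p$ by Floyd's inequality for the $p$-group $T'[p^l]$, whose fixed set is $X_0$ for large $l$; see \cite[Section 3.10]{AP}.

For the second assertion, Lemma \ref{sub} lets us replace $M$ by a component of $M_L$. We may also assume that the slab is thin. The $p$-torsion is the image of the Bockstein, so it suffices to show that the connecting map $H_T^*(M^a;\F_p)\to H_T^{*+1}(M^b,M^a;\F_p)$ vanishes.

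By the first assertion and \eqref{LH}, the corresponding map for $Y$ vanishes. On the summand belonging to $F_\alpha$, restriction from $(M^b,M^a)$ to $(Y^b,Y^a)$ is multiplication by Euler classes whose weights are nonzero modulo $p$. It is injective by Lemma \ref{duflot}. So the $\alpha$-component of the connecting map is zero, and $\alpha$ was arbitrary.
\end{proof}

\begin{lemma}\label{inj}
If $i^*$ is injective, then $(\W_1)$ holds.
\end{lemma}

\begin{proof}
Suppose that $B_\alpha$ has $p$-torsion and that a weight at $F_\alpha$ is divisible by $p$. Choose $\xi$ negative on this weight, so that $F_\alpha$ has positive index in $Y$. Let $\tau(X)=\sum_i u^i\dim H^i(X)[p]$. The Poincar\'e polynomials over $\F_p$ and $\Q$ differ by $(1+u^{-1})\tau(X)$. So Lemma \ref{perfect} gives
\[
\tau(X)=\sum_\beta u^{\operatorname{ind}\beta}\tau(B_\beta),\qquad\text{whereas}\qquad\tau(X_0)=\sum_\beta\tau(B_\beta).
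\]
These polynomials differ, but they have the same value $d$ at $u=1$. Hence the image $V$ of $H^*(X)[p]\to H^*(X_0)[p]$ is a proper subspace.

Let $\cO$ be the localization of $H^*(BT')$ at $(p)$, a discrete valuation ring. The finitely generated $\cO$-module $H_T^*(Y)\otimes\cO$ has rank $\dim H^*(X;\Q)$, by localization and Lemma \ref{perfect}. By \eqref{LH}, $H_T^*(Y;\F_p)\otimes\cO$ has dimension $\dim H^*(X;\F_p)$ over $\cO/p$. So $(H_T^*(Y)\otimes\cO)[p]$ has dimension $d$. The same is true with $Y\cap F$ in place of $Y$.

By \eqref{LH}, every class in $H_T^*(Y;\F_p)$ restricts on $Y\cap F$ to an element of
\[
\operatorname{im}\bigl(H^*(X;\F_p)\to H^*(X_0;\F_p)\bigr)\otimes H^*(BT';\F_p).
\]
Applying the Bockstein shows that $(H_T^*(Y)\otimes\cO)[p]$ restricts into $V\otimes\cO/p$, which has dimension less than $d$. Thus some nonzero $c\in H_T^*(Y)\otimes\cO$ vanishes on $Y\cap F$.

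Let $e$ be the Euler class of the normal bundle of $Y$. In \eqref{LH}, its component in $H^0(X)\otimes H^*(BU)$ is a product of nonzero linear forms. So $e$ acts injectively on $H^*_T(Y;\F_p)$, hence bijectively on $(H_T^*(Y)\otimes\cO)/p$. By Nakayama's lemma it is a unit in $H_T^*(Y)\otimes\cO$. The pushforward of $c$ to $M$ restricts to $ec\neq0$ on $Y$ and to zero on $F$. Since $\cO$ is flat, $i^*$ is not injective.
\end{proof}

\begin{theorem}\label{connected}
If $T_x$ is connected for all $x\in F$, then $M$ is $q$-exact if and only if $(\W_q)$ holds.
\end{theorem}

\begin{proof}
Sufficiency follows from Lemma \ref{pieces} and Theorem \ref{main}. Conversely, let $M$ be $q$-exact. If $I$ is independent of size $j\le q$ and has rank $j'$ modulo $p$, then $r_1(K_I)=j-j'$. So Theorem \ref{bound} gives the first half of $(\W_q)$. We prove the second half by induction on $q$. The case $q=1$ is Lemma \ref{inj}.

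Let $q\ge2$, assume $(\W_{q-1})$, and work over $\Zp$. As in Theorem \ref{main}, $D=D_M$ is filtered with quotients $E_\alpha(\emptyset,\Omega_\alpha^-)$. By Lemma \ref{perfect}, the induced filtrations of $D[p]$ and $D/D[p]$ have the corresponding quotients formed from $P_\alpha[p]$ and $P_\alpha/P_\alpha[p]$. All three diagrams are $(q-1)$-exact, by Lemma \ref{pieces} and Proposition \ref{filter}.

By Lemma \ref{snake}, $(D[p])^{q-1}$ is a subdiagram of $D^{q-1}$. By Lemma \ref{translate}, it injects at the top into its $\Gamma_{q-1}$. Proposition \ref{triangular} and Lemma \ref{pieces} now show that $(P_\alpha[p],\Omega_\alpha^-)$ is $q$-regular, for every generic $\xi$.

Suppose that $P_\alpha[p]\neq0$ and that $I\sqcup\{s\}$ is independent of size $q$, with $\lambda_s$ in the span of $I$ modulo $p$. Then $e_s$ is nilpotent on the nonzero module $(P_\alpha[p])_I$. Choosing $\xi$ negative on $I\sqcup\{s\}$ gives a contradiction.
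\end{proof}

\section{Isolated fixed points and Schur multipliers}

We now allow arbitrary stabilizers and assume that each $F_\alpha$ is a single orbit $Tx$. Then $P_\alpha=H^*(BT_x)$. We take the $N_s$ to be line bundles, so that the $e_s$ are characters $\chi_s$ of $T_x$.

For a compact abelian group $K$, we have $|H^3(BK)|=m(K)$. The $p$-part of $\bigwedge^2\pi_0K$ has $\binom{r_h(K)}2$ cyclic factors of order at least $p^h$. So the Schur multiplier determines, and is determined by, the numbers $\max\{1,r_h(K)\}$.

Let $\chi$ be a character of $K$ that is nontrivial on $K^0$, and let $K'=\ker\chi$. Then $\pi_0K'\to\pi_0K$ is onto, so $r_h(K')\ge r_h(K)$ and $m(K')\ge m(K)$. We also have
\begin{equation}\label{Uh}
U_h(K')=U_h(K)\cap K'\quad\text{if $h=1$ or $\chi$ is nontrivial on $U_{h-1}(K)$.}
\end{equation}
Indeed, in either case $\chi(K[f])=C_f$. So if $fg\in K'$, we can change $g$ by an element of $K[f]$ to make it lie in $K'$.

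\begin{lemma}\label{schur}
The following are equivalent:
\begin{enumerate}
\item $\chi$ is not a zero divisor in $H^*(BK)$;
\item $m(K')=m(K)$;
\item for all $p$ and $h$ with $r_h(K)\geq1$, $\chi$ is nontrivial on $U_h(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) holds, the Gysin sequence shows that $H^3(BK)\to H^3(BK')$ is onto. This gives (2).

If (3) fails at $p$, take the least $h$ for which $\chi$ is trivial on $U_h(K)$. Then $r_h(K)\ge1$, and \eqref{Uh} gives $U_h(K')=U_h(K)$. Hence $r_h(K')=r_h(K)+1$, and (2) fails.

Assume (3) and work over $\Zp$. Let $p^a$ be the exponent of the $p$-part of $\pi_0K$. By the K\"unneth theorem, $H^*(BK)$ is the direct sum of the domain $H^*(BK^0)$ and a torsion ideal killed by $p^a$. So any class killed by $\chi$ is torsion, and we are done if $a=0$. Otherwise the torsion injects into $H^*(BK;\Z/p^a)$. Condition (3) for $h=a$ provides a cyclic subgroup of order $p^a$ on which $\chi$ is faithful. Lemma \ref{duflot} now gives (1).
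\end{proof}

\begin{theorem}\label{isolated}
Condition $(\Sch_q)$ is equivalent to $q$-regularity of all $(P_\alpha,\Omega_\alpha)$, and so implies that $M$ is $q$-exact. If every $\pi_0T_x$, $x\in F$, is cyclic, then $M$ is $q$-exact if and only if $\pi_0T_y$ is cyclic for all $y\in M_q$.
\end{theorem}

\begin{proof}
As long as the characters in $I$ form a regular sequence, the Gysin sequence gives $(P_\alpha)_I=H^*(BK_I)$. The first assertion thus follows from Lemma \ref{schur} and Theorem \ref{main}. We have $m(K)=1$ exactly when $\pi_0K$ is cyclic. So ``if'' in the second assertion is a special case of the first, and ``only if'' follows from Theorem \ref{bound}.
\end{proof}

Now let $[M/S]$ be a GKM orbifold. We call the orbits in $F$ {\bf vertices}. For an isotropy character $\chi$ at $x$, the component of $M^{\ker\chi}$ through $x$ presents a two-dimensional orbifold, called an {\bf edge}. It has one other vertex $x'$, with a character $\chi'$. Both $\ker\chi$ and $\ker\chi'$ equal its principal stabilizer. In a component $Y$ of any $M^K$, each vertex other than the minimum of $\mu^\xi$ has a descending edge. So the vertices of $Y$ are connected by edges in $Y$.

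\begin{theorem}\label{gkm}
For a GKM orbifold and $q\geq1$, condition $(\Sch_q)$ holds if and only if $M$ is $q$-exact and the Schur multipliers at the vertices are all isomorphic.
\end{theorem}

\begin{proof}
Under $(\Sch_1)$, the multiplier of an edge maps isomorphically onto the multipliers at both of its ends. Together with Theorem \ref{isolated}, this proves ``only if''. We prove the converse by induction on $q$.

\smallskip
\emph{The case $q=1$.} Suppose that $(\Sch_1)$ fails. By Lemma \ref{schur}, there are $p$, $h$, a vertex $x$ with $r_h(T_x)\geq1$, and an isotropy character $\chi$ at $x$ that is trivial on $U=U_h(T_x)$. Choose these with $h$ least for the given $p$.

If $h>1$, then $\chi$ is nontrivial on $U_{h-1}(T_x)$. So this group is larger than $U$, and $r_{h-1}(T_x)\ge2$. Since the multipliers are isomorphic, $r_{h-1}\geq2$ at every vertex. By the choice of $h$,
\begin{equation}\label{lower}
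\text{every isotropy character at every vertex $x'$ is nontrivial on $U_{h-1}(T_{x'})$.}
\end{equation}

Let $Y$ be the component of $M^U$ through $x$. Consider an edge in $Y$ from $x$ to $x'$, with principal stabilizer $K$. By \eqref{Uh}, $U=U_h(K)\subset U_h(T_{x'})$. Also $r_h(T_{x'})\le\max\{1,r_h(T_x)\}=r_h(T_x)$. Hence $U_h(T_{x'})=U$. Following edges, we find that this holds at every vertex of $Y$.

We apply Lemma \ref{push} with $O=M$ and with $y$ the maximum of $\mu^\xi$ on $Y$. Each stabilizer in $Y$ lies in that of a vertex of $Y$, so (a) holds. It remains to check (b) when $h>1$. We work over $\Zp$.

At a vertex $x'$ of $Y$, decompose $K=T_{x'}$ as in \eqref{split}. Then
\[
Q:=H_T^*(Tx'\times\Sigma)=H^*(BK_2\times\Sigma/\bar K).
\]
Let $d=\dim\Sigma-n$ be the dimension of the manifold $\Sigma/\bar K$. By the K\"unneth theorem, $Q$ is killed by $f$ in degrees above $d$. In degree $d$ it is generated modulo torsion by the Thom class of an orbit.

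Each character of $Y$ at $x'$ is trivial on $U$. By \eqref{lower}, it is therefore faithful on some cyclic subgroup of $K_2$ of order $f$. This subgroup fixes $\Sigma$. By Lemma \ref{duflot}, the Euler class $e^-$ of the negative bundle in $Y$ acts injectively on $Q/fQ\subset H_K^*(\Sigma;\Z/f)$.

Build $Y$ by attaching negative disk bundles one at a time. Let $Y'\subset Y''$ be the stages before and after attaching at $x'$, and let $\vartheta$ be the Thom class. Suppose that $f$ kills $H_T^N(Y'\times\Sigma)$, and let $c\in H_T^N(Y''\times\Sigma)$. Then $fc=u_0\vartheta$ with $u_0\in Q$. Restriction to $x'$ gives $u_0e^-\in fQ$, so $u_0=fu$ for some $u\in Q$. Thus
\[
f(c-u\vartheta)=0 .
\]
If $x'$ is not the maximum, then $\deg u>d$, so $fc=0$ and the induction continues. At the maximum, $\deg u=d$. So $c$ is a multiple of $\theta$ modulo torsion, which proves (b).

The pushforward of the class $z$ of Lemma \ref{push} is nonzero, and it vanishes at the vertices other than $y$. At $y$ it restricts to $z\prod_s\chi_s$. This is zero, since $Y$ contains an edge and so some $\chi_s$ at $y$ is trivial on $U$. Thus $M$ is not $1$-exact.

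\smallskip
\emph{The case $q\geq2$.} By induction all pairs are $(q-1)$-regular. Write $P_x=H^*(BT_x)$, a finitely generated module over $A=H^*(BT)$, and lift characters to $T$. Suppose that $I\sqcup\{s\}$ is independent of size $q$ at $x$, and that $\chi_s$ lies in an associated prime $\fp$ of $(P_x)_I$. Then $(P_x)_\fp$ has depth $q-1$.

Let $U$ be the common kernel of the characters in $\fp$. A character of $T$ lies in $\fp$ exactly when it is trivial on $U$, and $U\subset K_{I\cup\{s\}}$. Let $Y$ be the component of $M^U$ through $x$. Along an edge of $Y$ we have $P_x/\chi P_x\cong P_{x'}/\chi'P_{x'}$, where $\chi,\chi'\in\fp$ are not zero divisors. So the depth at $\fp$ is $q-1$ at every vertex of $Y$.

Let $y$ be the maximum of $\mu^\xi$ on $Y$, and let $\Omega$ index the weights of $Y$ at $y$. They are all negative. By Lemma \ref{sub}, $\Omega$ contains an independent set $I'\sqcup\{s'\}$ of size $q$. By Proposition \ref{filter}, $E_y(I',\Omega)$ is a subdiagram of $D_Y^{q-1}$.

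The localization theorem \cite[Section 3.2]{AP} gives $H_T^*(M_L)_\fp=H_T^*(M_L^U)_\fp$. So $(D_Y)_\fp$ is a direct summand of $(D_M)_\fp$. Since $M$ is $q$-exact, Lemma \ref{translate} shows that $\chi_{s'}$ is injective on $((P_y)_{I'})_\fp$. Thus $(P_y)_\fp$ has depth at least $q$, a contradiction.
\end{proof}

\section{Equivariant Chen--Ruan cohomology}

Holm and Matsumura define the ring $H_{orb,R}([M/S])=\bigoplus_{g\in S}H_T^*(M^g)$. They equip $\bigoplus_gH_T^*(F^g)$ with a product for which restriction is a ring homomorphism \cite[Theorem 8.4]{HM}. Our criteria decide when this homomorphism gives an integral GKM description.

\begin{cor}
Suppose that either the stabilizers along $F$ are connected and $(\W_2)$ holds, or the fixed points are isolated and $(\Sch_2)$ holds. Then restriction identifies the integral ring $H_{orb,R}([M/S])$ with the subring of classes $(a_g)$ such that each $a_g$ extends over $M_1\cap M^g$. Condition $(\W_2)$ is necessary for this in the setting of Theorem \ref{B}. Condition $(\Sch_2)$ is necessary if the component groups at the fixed points are cyclic, or if the orbifold is GKM with isomorphic multipliers.
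\end{cor}

\begin{proof}
In both cases the stabilizer is constant along each $F_\alpha$. So the fixed set of $M^g$ is a union of some of the $F_\alpha$, and its isotropy characters are among those of $M$. The hypothesis therefore passes to every component of $M^g$. For necessity, consider $g=1$.
\end{proof}

\section{Examples}

In this section we illustrate the criteria and show that their standing hypotheses are needed.

\begin{example}[Weighted projective spaces]
Let $T$ act on $S^{2l+1}$ by pairwise independent characters $w_0,\dots,w_l$, and let $S\subset T$ be a circle on which they are all positive. The stabilizers along $F$ are the groups $\ker w_i$, whose component groups are cyclic. By Theorem \ref{isolated}, $q$-exactness holds if and only if any $j\le q+1$ linearly independent $w_i$ have rank at least $j-1$ modulo every prime. For $q=1$ this says that no prime divides two of the $w_i$. One sees the same condition directly from $H_T^*(S^{2l+1})=H^*(BT)/(w_0\cdots w_l)$.
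\end{example}

\begin{example}[Primitive weights do not suffice]\label{enriques}
Let $B$ be an Enriques surface, and let $\kappa\in H^2(B)$ have order two. Let $T=(S^1)^2$ act on $M=B\times S^2\times S^2$, trivially on $B$ and with weights $t_1$ and $t_1+2t_2$ on the spheres. Take $S$ trivial. The weights are primitive and the stabilizers along $F$ are connected, but $(\W_2)$ fails.

Consider the class that equals $\kappa t_1=\kappa(t_1+2t_2)$ on the highest fixed component and zero on the other three. It extends over $M_1$. A class on $M$ vanishing on the three lower components restricts on the highest one to a multiple of $t_1(t_1+2t_2)$. So our class is not in the image of $i^*$.
\end{example}

\begin{prop}\label{nogo}
There are Hamiltonian circle orbifolds $\mathcal X_+$, $\mathcal X_-$ and $\mathcal X'$ with the following properties. The sequence \eqref{AB} is exact for $\mathcal X_\pm$, and $i^*$ is not injective for $\mathcal X'$. Each fixed component of $\mathcal X'$ has a neighborhood isomorphic to a neighborhood of a fixed component of $\mathcal X_+$ or $\mathcal X_-$.
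\end{prop}

\begin{proof}
Let $T=(S^1)^2$ act on $S^3$ by $(g_1z_1,g_2^2z_2)$, and let $S$ be the diagonal circle. With $B$ as above, put $M=S^3\times B$. The orbit space $S^3/T$ is an interval. The stabilizers are $S^1$ and $S^1\times C_2$ at its ends and $C_2$ in its interior. The last of these is a retract of the second. So the Mayer--Vietoris map
\[
H^*(BS^1\times B)\oplus H^*(BS^1\times BC_2\times B)\to H^*(BC_2\times B)
\]
is onto, and $i^*$ is injective. Since $n=1$, the whole of \eqref{AB} is exact. Let $\mathcal X_\pm$ be $[M/S]$ with the two identifications $R\cong S^1$.

Near its first fixed component, $\mathcal X_\pm$ is the product of $B$ and a disk rotated with weight $\pm2$. Let $\mathcal X'=S^2\times B$, with the sphere rotated at speed two. Its two fixed components have these same neighborhoods. Its $i^*$ is not injective, by Theorem \ref{connected}; compare \cite[Remark 4.11]{HM}.
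\end{proof}

The orbifold $\mathcal X_+$ has cyclic component groups, and it is exact although $(\W_1)$ fails at a fixed component with connected stabilizer. So Theorem \ref{B} needs connectedness along all of $F$. If we replace $B$ by the orbifold point $[\mathrm{pt}/C_2]$, the same argument gives an exact GKM orbifold for which $(\Sch_1)$ fails. Its two Schur multipliers are $0$ and $\Z/2$. So the condition on multipliers in Theorem \ref{C}(3) cannot be omitted.

\end{document}
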